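\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Aggregation with jump diffusion]{A sharp blow-up criterion for aggregation equations with jump diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\partial_t\rho=\cL\rho+\dv(\rho\,k*\rho)$ in $\R^d$. Here $\cL$ is an integrodifferential operator whose order is a function $\vp$, and $k(x)=\kappa(|x|)x/|x|$ is an attractive kernel. We prove that all solutions are global if and only if $\int_0^1 (\kappa\vp)^{-1}\dd r=\infty$. The mass plays no role in this dichotomy. In particular, the fractional Keller--Segel equation in the regime of fair competition has no critical mass. Its solutions obey a bound which is exponential in the mass, and this dependence is optimal. The proof propagates a generalized modulus which is built from the level sets of the jump kernel.
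\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Keller--Segel equation is the basic model for a population which diffuses and attracts itself. Its best known feature is a critical mass. In the plane, solutions to
\[
\partial_t\rho=\Delta\rho+\dv(\rho\,k*\rho),\qquad k(x)=\frac{x}{2\pi|x|^2},
\]
are global if their mass is below $8\pi$ and blow up if it is above $8\pi$, see \cite{BDP06}. Diffusion and attraction behave in the same way under dilations which preserve the mass. One speaks of \emph{fair competition}. For diffusion of porous medium type, fair competition produces a critical mass, too \cite{BCL09}.

When the individuals move by jumps, the prototype is the fractional Keller--Segel equation
\begin{equation}\label{eq:fks}
\partial_t\rho=-(-\Delta)^{\alpha/2}\rho+\dv(\rho\,k*\rho),\qquad k(x)=\frac{x}{|x|^\beta},
\end{equation}
with $\alpha,\beta\in(0,2)$. Lafleche and Salem \cite{LS19} prove global well-posedness for $\alpha>\beta$, and blow-up of concentrated even solutions in a range of exponents $\alpha<\beta$. Earlier results on blow-up can be found in \cite{BKL09}. The case of fair competition is $\alpha=\beta$. It is treated in \cite{LS19, Sal19} under a smallness condition on the mass, as it is in \cite{LR10} for $\alpha=1$ and $k=-\nabla e^{-|x|}$. This leaves open whether \eqref{eq:fks} has a critical mass.

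The answer is known for $d=\alpha=\beta=1$. Bournaveas and Calvez \cite{BC10} expected blow-up for large mass in this case. Burczak and Granero-Belinch\'on \cite{BG16} showed that it does not occur on the circle, by passing to an equation of Burgers type. That reduction is not available for $d\ge2$. For $\alpha=\beta\le1$ the mass controls the velocity in a critical norm, and one may try to use linear estimates as in \cite{Sil12}. For $\alpha=\beta>1$ the mass does not even give a bound on the velocity. We know of no result for large mass in this range.

The aim of this article is to show that there is no critical mass, and to locate the onset of blow-up exactly. The borderline turns out to be invisible on the scale of the numbers $\alpha$ and $\beta$.

Our setting follows the work of Bae and Kassmann \cite{BK15} on Schauder estimates. They describe the order of a nonlocal operator by a function $\vp$, and they measure regularity with a general modulus which is matched to the operator. They also draw all smoothing from one good part of the L\'evy measure, using only that the remaining part generates contractions. Our argument for a nonlinear equation resembles theirs in the last two respects. Our modulus bounds the mass in a set in terms of the volume of that set, and it is assembled from the level sets of the jump kernel. The estimates of \cite{BK15} themselves are not needed.

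Let us describe the setting. Let $\nu$ be a L\'evy measure on $\R^d$, let
\[
\cL f(x)=\int_{\R^d}\big(f(x+h)-f(x)-\nabla f(x)\cdot h\,\one_{\{|h|\le1\}}\big)\,\nu(\mathrm{d}h),
\]
and let $\cL^*$ be the operator which belongs to the reflected measure. We study
\begin{equation}\label{eq:main}
\partial_t\rho=\cL\rho+\dv(\rho u),\qquad u=k*\rho .
\end{equation}
The kernel $k:\R^d\to\R^d$ is always assumed to satisfy
\begin{equation}\tag{K}\label{K}
k=k_1+k_2,\qquad k_1\in BV(\R^d;\R^d),\qquad k_2\text{ bounded and Lipschitz continuous.}
\end{equation}
Initial data are nonnegative functions $\rho_0\in L^1\cap L^\infty$, and $M=\int\rho_0>0$ denotes the mass. A \emph{solution} on $[0,T]$ is a measurable family of nonnegative functions $\rho_t$ which is bounded in $L^1\cap L^\infty$ and satisfies
\[
\int f\rho_t=\int f\rho_0+\int_0^t\!\!\int(\cL^*f-u_s\cdot\nabla f)\,\rho_s\dd x\dd s\qquad(f\in C_b^2(\R^d),\ t\le T).
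\]
The choice $f=1$ shows that the mass is conserved. Every datum has a unique maximal solution on an interval $[0,T^*)$, and $\|\rho_t\|_\infty\to\infty$ as $t\to T^*$ if $T^*<\infty$, see Proposition~\ref{prop:local}. We call the solution \emph{global} if $T^*=\infty$. Otherwise we say that it \emph{blows up}.

Our first result needs no symmetry, monotonicity or scaling of $\nu$ and $k$. Let $j:\R^d\to[0,\infty)$ be measurable and let $G:(0,\infty)\to(0,\infty)$ be nondecreasing. We assume
\begin{equation}\label{eq:jG}
j(h)\dd h\le\nu(\mathrm{d}h),\qquad (\dv k)_+(A)\le G(|A|)\quad\text{whenever }0<|A|<\infty .
\end{equation}
Here $(\dv k)_+$ is the positive part of the measure $\dv k$. We set
\[
W(\lambda)=|\{j>\lambda\}|\qquad(\lambda>0).
\]
This function is finite and nonincreasing, and it tends to zero at infinity. The quotient $W^2/G(W)$ is understood as zero where $W=0$.

\begin{theorem}\label{theo:general}
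Assume \eqref{eq:jG} and
\begin{equation}\label{eq:criterion}
\int_1^\infty\frac{W(\lambda)^2}{G(W(\lambda))}\dd\lambda=\infty .
\end{equation}
Then every solution to \eqref{eq:main} is global. More precisely, choose $0<a<b$ such that
\begin{equation}\label{eq:ab}
W(a)\le\frac{2M}{\|\rho_0\|_\infty},\qquad\int_a^b\frac{W(\lambda)^2}{G(W(\lambda))}\dd\lambda=32M .
\end{equation}
Then $\|\rho_t\|_\infty\le 2M/W(b)$ for all $t\ge0$.
\end{theorem}

In order to discuss sharpness we consider attractive radial kernels $k(x)=\kappa(|x|)x/|x|$. We assume that $\kappa$ is locally Lipschitz on $(0,\infty)$, bounded and Lipschitz on $[1,\infty)$, positive on $(0,1]$, and that
\begin{equation}\tag{R}\label{R}
1-\beta_2\le\frac{r\kappa'(r)}{\kappa(r)}\le1-\beta_1\qquad\text{for almost all }r\in(0,1),
\end{equation}
where $0<\beta_1\le\beta_2<2$ and $\beta_2\le d$. Such kernels satisfy \eqref{K}. The model case is $\kappa(r)=r^{1-\beta}$ for $r\le1$. On the unit ball $B_1$ we take a L\'evy measure of the form used in \cite{BK15},
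\begin{equation}\label{eq:order}
\nu(\mathrm{d}h)=\frac{a_0(h)}{|h|^d\vp(|h|)}\dd h,\qquad 0<\Lambda_1\le a_0(h)\le\Lambda_2 .
\end{equation}
The function $a_0$ is only measurable. Of $\vp:(0,1]\to(0,\infty)$ we ask only that $r^d\vp(r)$ is nondecreasing and that $\nu$ is a L\'evy measure. Outside $B_1$ the measure $\nu$ is arbitrary. Here is our main result.

\begin{theorem}\label{theo:main}
Assume \eqref{R} and \eqref{eq:order}. If
\begin{equation}\label{eq:test}
\int_0^1\frac{\mathrm{d}r}{\kappa(r)\vp(r)}=\infty,
\end{equation}
then every solution to \eqref{eq:main} is global and $\sup_{t\ge0}\|\rho_t\|_\infty<\infty$. If the integral is finite, then for every $M>0$ there are solutions of mass $M$ which blow up.
\end{theorem}

For instance, let $\kappa(r)=r^{1-\beta}$ and $\vp(r)=r^\beta|\ln r|^\gamma$ near zero. Then all solutions are global if and only if $\gamma\le1$. Thus fair competition, which is the case $\gamma=0$, lies strictly inside the region of global existence.

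For this case we give precise bounds. Let $k_\alpha(x)=x/|x|^\alpha$ if $\alpha\ge1$. If $\alpha<1$, this kernel grows at infinity, and we use $k_\alpha(x)=(|x|\wedge r_0)^{1-\alpha}x/|x|$ with an arbitrary $r_0\ge1$.

\begin{theorem}\label{theo:fair}
Let $0<\alpha<2$, $\alpha\le d$, $\cL=-(-\Delta)^{\alpha/2}$ and $k=k_\alpha$. There are positive constants $c$, $C$, $M_0$, depending only on $d$ and $\alpha$, with the following properties.
\begin{enumerate}
\item[(i)] Every solution is global, and
\[
\|\rho_t\|_\infty\le e^{CM}\min\big\{\|\rho_0\|_\infty,\ CMt^{-d/\alpha}\big\}\qquad(t>0).
\]
\item[(ii)] For every $M\ge M_0$ there is a solution of mass $M$ with $\sup_t\|\rho_t\|_\infty\ge e^{cM}\|\rho_0\|_\infty$.
\end{enumerate}
\end{theorem}

The second half of Theorem~\ref{theo:main} follows from the next result, which holds for every L\'evy measure and needs no symmetry of the data.

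\begin{theorem}\label{theo:blowup}
Assume \eqref{R} and
\[
\int_{B_1}\frac{|h|}{\kappa(|h|)}\,\nu(\mathrm{d}h)<\infty .
\]
For every $M>0$ there is $r>0$ such that the solution blows up whenever $\rho_0$ has mass $M$ and is supported in a ball of radius $r$.
\end{theorem}

Some comments are in order. The criterion has a simple heuristic meaning. A point mass $M$ pulls a particle back from distance $r$ in a time of order $r/(M\kappa(r))$. Condition \eqref{eq:test} says that the particles which jump away during one unit of time need an infinite total time to return. The size of $M$ cannot change this. A diffusion without jumps has no such mechanism.

The method of showing that a suitable modulus cannot be touched for a first time is due to Kiselev, Nazarov and Volberg \cite{KNV07}. The closest earlier result is that of Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV14}. They prove that $\int_0^1\vp^{-1}\dd r=\infty$ is the sharp condition for regularity in the Burgers equation, for even jump kernels which satisfy regularity and monotonicity assumptions. For monotone solutions this corresponds to the case $d=1$, $\kappa=1$ of Theorem~\ref{theo:main}, because $u$ then solves $\partial_tu-u\,\partial_xu=\cL u$. Estimating the mass in sets of given volume is the classical method of symmetrization, see \cite{DN95} for chemotaxis and \cite{VV14} for fractional diffusion. What is new here is the modulus \eqref{eq:psi} together with its properties in Lemma~\ref{lem:psi}. In the proof of blow-up we use a way of regrouping three-particle terms which is due to Fournier and Tardy \cite{FT23}.

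Note that Theorem~\ref{theo:general} uses only the absolutely continuous part of $\nu$. We do not treat singular L\'evy measures for which the integral in Theorem~\ref{theo:blowup} diverges.

In Section~\ref{sec:moduli} we introduce the moduli and study their properties. In Section~\ref{sec:smooth} we show that they are propagated when $k$ is smooth. Section~\ref{sec:proofs} contains the proofs of the results on global existence. Blow-up and the optimality of the exponential bound are the subject of Section~\ref{sec:blowup}.

\section{Generalized moduli}\label{sec:moduli}

We write $\rho(E)=\int_E\rho\dd x$. All sets are Borel sets.

\begin{definition}
A \emph{modulus of mass $M$} is a continuous, concave and nondecreasing function $\psi$ on $[0,\infty)$ such that $\psi(0)=0$ and $\psi(V)=M$ for all large $V$. We set $\psi(\infty)=M$. For $0\le\rho\in L^1(\R^d)$ we define
\[
[\rho]_\psi=\sup_{E}\big(\rho(E)-\psi(|E|)\big)\ge0 .
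\]
\end{definition}

Thus $[\rho]_\psi=0$ means that $\psi$ is a modulus of absolute continuity of $\rho$. For $d=1$ this implies that the primitive of $\rho$ belongs to the generalized H\"older space $C^\psi(\R)$ of \cite{BK15}. In every dimension it implies $\|\rho\|_\infty\le\psi'(0+)$.

\begin{lemma}\label{lem:extremal}
Let $\psi$ be a modulus of mass $M$. Let $\rho\ge0$ have mass $M$, and suppose $\eta=[\rho]_\psi>0$. Then there is a set $E$ of measure $V\in(0,\infty)$ such that
\begin{equation}\label{eq:touch}
\rho(E)=\psi(V)+\eta,\qquad \psi(V)<M .
\end{equation}
If $\tau$ is the right derivative of $\psi$ at $V$, then $\rho\ge\tau$ almost everywhere on $E$, and $\rho\le\tau$ almost everywhere outside $E$.
\end{lemma}

\begin{proof}
Let $\rho^*$ be the decreasing rearrangement of $\rho$. Among all sets of measure $V$, the largest value of $\rho(E)$ is attained and equals $\int_0^V\rho^*$. The function $V\mapsto\int_0^V\rho^*-\psi(V)$ is continuous and vanishes at zero, and it is nonpositive where $\psi=M$. This gives \eqref{eq:touch}. For every set $A$ of finite measure, concavity yields
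\[
\rho(A)\le\psi(|A|)+\eta\le\rho(E)+\tau(|A|-|E|).
\]
Hence $E$ maximizes $\int_A(\rho-\tau)$, which is the second assertion.
\end{proof}

Now assume \eqref{eq:jG} and \eqref{eq:criterion}. Then $W$ is strictly positive. Let $0<a<b$ satisfy the second condition in \eqref{eq:ab}. We define
\begin{equation}\label{eq:psi}
\psi_{a,b}(V)=\int_0^\infty\min\Big\{V,\frac{W(s)}2\Big\}\,p(s)\dd s,\qquad p(s)=\frac{W(s)}{16\,G(W(s))}\,\one_{[a,b]}(s).
\end{equation}
This function is concave and equals $M$ for $V\ge W(a)/2$. So it is a modulus of mass $M$. Concavity and the bound $\int p\le 2M/W(b)$ give
\begin{equation}\label{eq:psi-bounds}
\min\Big\{M,\frac{2MV}{W(a)}\Big\}\le\psi_{a,b}(V)\le\frac{2MV}{W(b)} .
\end{equation}
For $0<V<W(a)/2$ we use the notation
\begin{equation}\label{eq:JN}
J=\{\lambda\in(0,b):W(\lambda)>2V\},\qquad N=\int_JW(\lambda)\dd\lambda .
\end{equation}
The set $J$ is an interval which contains $(0,a]$. Therefore $aW(a)\le N\le\int(j\wedge b)\dd h<\infty$. One should think of $N$ as the rate of those jumps which spread mass over a volume larger than $2V$.

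\begin{lemma}\label{lem:psi}
Let $\psi=\psi_{a,b}$ and $0<V<W(a)/2$. Let $\tau$ be the right derivative of $\psi$ at $V$. Then
\begin{gather}
\tau V\le\psi(V),\qquad\tau\,G(V)\le\frac N{16},\label{eq:slope}\\
\int_J\big(W(\lambda)\psi(V)-V\psi(W(\lambda))\big)\dd\lambda\ge\frac14N\psi(V).\label{eq:gain}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality in \eqref{eq:slope} follows from concavity. The second one follows from $\tau=\int_Jp$, because $G(W(s))\ge G(V)$ for $s\in J$.

Let $\lambda\in J$. By \eqref{eq:psi},
\[
\psi(V)-\frac{V}{W(\lambda)}\psi(W(\lambda))=\int_0^\infty\Big(\min\Big\{V,\frac{W(s)}2\Big\}-\min\Big\{V,\frac{V\,W(s)}{2W(\lambda)}\Big\}\Big)p(s)\dd s .
\]
The integrand is nonnegative since $V\le W(\lambda)/2$. If $s\ge\lambda$, then $W(s)\le W(\lambda)$, and so
\[
\frac{V\,W(s)}{2W(\lambda)}\le\min\Big\{\frac V2,\frac{W(s)}4\Big\}=\frac12\min\Big\{V,\frac{W(s)}2\Big\}.
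\]
We multiply by $W(\lambda)$ and integrate over $J$. With $n(s)=\int_{J\cap(0,s]}W(\lambda)\dd\lambda$, we find that the left-hand side of \eqref{eq:gain} is at least
\[
\frac12\int_0^\infty\min\Big\{V,\frac{W(s)}2\Big\}\,n(s)\,p(s)\dd s .
\]
For $s\notin J$ we have $n(s)=N$. For $s\in J$ the minimum equals $V$. Both $n$ and $p/W$ are nondecreasing on $J$. Chebyshev's integral inequality for the measure $W(s)\dd s=\mathrm{d}n(s)$ gives
\[
\int_Jn\,p\dd s\ge\frac1N\Big(\int_Jn\dd n\Big)\Big(\int_Jp\dd s\Big)=\frac N2\int_Jp\dd s .
\]
Adding the two parts we obtain \eqref{eq:gain}.
\end{proof}

\section{The case of smooth kernels}\label{sec:smooth}

In this section $k$ is smooth and bounded together with all its derivatives, and $\rho_0\in W^{m,1}(\R^d)$ for every $m$.

\subsection{Smooth solutions}

Let $Z$ be the L\'evy process with generator $\cL^*$. Let $X_0$ be independent of $Z$ and have the density $\rho_0/M$. We consider
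\begin{equation}\label{eq:sde}
X_t=X_0-\int_0^tu_s(X_s)\dd s+Z_t .
\end{equation}

\begin{lemma}\label{lem:smooth}
There is a global solution $\rho$ to \eqref{eq:main} which belongs to $C^1([0,\infty);W^{m,1})$ for every $m$. The function $\rho_t/M$ is the density of $X_t$, and
\begin{equation}\label{eq:liouville}
\|\rho_t\|_\infty\le\|\rho_0\|_\infty\exp\Big(\int_0^t\|\dv u_s\|_\infty\dd s\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $k$ is bounded and Lipschitz, Picard iteration gives a solution to \eqref{eq:sde} with $u_s(x)=M\,\E k(x-X_s)$. All spatial derivatives of $u$ are bounded. For a fixed path of $Z$, the map $\Phi_t:X_0\mapsto X_t$ is a diffeomorphism with Jacobian determinant $\exp(-\int_0^t\dv u_s(X_s)\dd s)$. The derivatives of $\Phi_t^{-1}$ of any positive order are bounded by deterministic constants, locally uniformly in $t$. Hence $X_t$ has the density $\rho_t/M$, where
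\[
\rho_t=\E\big[(\rho_0\circ\Phi_t^{-1})\det\nabla\Phi_t^{-1}\big].
\]
This function satisfies \eqref{eq:liouville} and is locally bounded in $t$ with values in every $W^{m,1}$. By It\^o's formula it solves \eqref{eq:main}. The operator $\cL$ is bounded from $W^{m+2,1}$ to $W^{m,1}$. So the equation shows first that $\rho$ is locally Lipschitz in time, and then that it is $C^1$ in time, with values in every $W^{m,1}$.
\end{proof}

\subsection{Estimates at an extremal set}

We assume \eqref{eq:jG} and \eqref{eq:criterion}, and we let $\psi=\psi_{a,b}$. In the next two lemmas, $\rho\in W^{2,1}$ is a fixed nonnegative function of mass $M$ with $\eta=[\rho]_\psi>0$, and $u=k*\rho$. We take $E$, $V$ and $\tau$ from Lemma~\ref{lem:extremal}. Since $\psi(V)<M$, we have $V<W(a)/2$. So $J$ and $N$ are defined by \eqref{eq:JN}.

\begin{lemma}\label{lem:diffusion}
We have $\displaystyle\int_E\cL\rho\dd x\le-\frac14N\psi(V)-\frac12N\eta$.
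\end{lemma}

\begin{proof}
The function $h\mapsto\rho(E+h)$ belongs to $C_b^2$. It has a global maximum at $h=0$, because $\rho(E+h)\le\psi(V)+\eta=\rho(E)$. Its gradient therefore vanishes at zero, and
\[
\int_E\cL\rho\dd x=\int_{\R^d}\big(\rho(E+h)-\rho(E)\big)\,\nu(\mathrm{d}h).
\]
The integrand is nonpositive, so we may discard any part of $\nu$. Let $S_\lambda=\{j>\lambda\}$. We keep the finite measure with density $\int_J\one_{S_\lambda}\dd\lambda\le j$. For every $\lambda$,
\[
\int_{S_\lambda}\rho(E+h)\dd h=\int_E\rho(x+S_\lambda)\dd x\le V\big(\psi(W(\lambda))+\eta\big).
\]
It follows that
\[
\int_E\cL\rho\dd x\le-\int_J\big(W(\lambda)\psi(V)-V\psi(W(\lambda))\big)\dd\lambda-\eta\int_J(W(\lambda)-V)\dd\lambda .
\]
Now we use \eqref{eq:gain} and the fact that $W-V\ge W/2$ on $J$.
\end{proof}

\begin{lemma}\label{lem:drift}
We have $\displaystyle\int_E\dv(\rho u)\dd x\le\frac18N\psi(V)+\frac1{16}N\eta$.
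\end{lemma}

\begin{proof}
The vector field $(\rho-\tau)_+u$ belongs to $W^{1,1}$, so its divergence has integral zero. This divergence equals $\one_E\dv((\rho-\tau)u)$ almost everywhere. Here we use Lemma~\ref{lem:extremal} and the fact that $\nabla\rho=0$ almost everywhere on $\{\rho=\tau\}$. Consequently,
\begin{equation}\label{eq:flux}
\int_E\dv(\rho u)\dd x=\tau\int_E\dv u\dd x\le\tau\int_{\R^d}q\,\rho\dd y,\qquad q(y)=\int_E(\dv k)_+(x-y)\dd x .
\end{equation}
By \eqref{eq:jG} we have $0\le q\le G(V)$, and $\int_Aq\le V\,G(|A|)$ whenever $0<|A|<\infty$. For $v>0$ let
\[
Q(v)=\int_0^{G(V)}\min\big\{|\{q>\sigma\}|,v\big\}\dd\sigma=\sup_{|A|=v}\int_Aq .
\]
Then $Q(v)\le V\,G(v)$ and $Q(v)\le v\,G(V)$. We apply the bound $\rho(A)\le\psi(|A|)+\eta$ to the level sets of $q$ and insert \eqref{eq:psi}. This gives
\[
\int q\,\rho\dd y=\int_0^{G(V)}\rho(\{q>\sigma\})\dd\sigma\le\eta\,G(V)+\int_0^\infty Q\Big(\frac{W(s)}2\Big)p(s)\dd s .
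\]
For $s\in J$ we use the first bound on $Q$, which contributes at most
\[
V\int_JG(W(s))\,p(s)\dd s\le\frac{VN}{16}.
\]
For $s\in[a,b)\setminus J$ we have $W(s)/2\le V$. There we use the second bound, which contributes at most $G(V)\psi(V)$. Altogether,
\[
\tau\int q\,\rho\dd y\le\tau\,G(V)\big(\eta+\psi(V)\big)+\tau V\,\frac N{16}.
\]
The assertion follows from \eqref{eq:slope} and \eqref{eq:flux}.
\end{proof}

\subsection{Propagation of the modulus}

We allow the modulus to depend on time. Let $\psi_t=\psi_{a(t),b(t)}$, where each pair $a(t)<b(t)$ satisfies the second condition in \eqref{eq:ab}. We suppose that $t\mapsto\psi_t$ is continuous in the supremum norm, that $t\mapsto\psi_t(V)$ is differentiable for each $V>0$, and that
\begin{equation}\label{eq:slow}
\partial_t\psi_t(V)\ge-\frac18\,a(t)W(a(t))\,\psi_t(V).
\end{equation}
Constant functions $a$ and $b$ are admissible.

\begin{proposition}\label{prop:propagation}
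Let $\rho$ be the solution from Lemma~\ref{lem:smooth}. If $[\rho_0]_{\psi_0}=0$, then $[\rho_t]_{\psi_t}=0$ for all $t\ge0$.
\end{proposition}

\begin{proof}
The function $t\mapsto[\rho_t]_{\psi_t}$ is continuous. Suppose that it takes a value $\eta>0$, and let $t_0>0$ be the first time at which it does. Let $E$ and $V$ be given by Lemma~\ref{lem:extremal} at time $t_0$. The differentiable function $t\mapsto\rho_t(E)-\psi_t(V)$ is smaller than $\eta$ for $t<t_0$ and equals $\eta$ at $t_0$. Hence its derivative at $t_0$ is nonnegative. On the other hand, Lemmas~\ref{lem:diffusion} and~\ref{lem:drift}, condition \eqref{eq:slow} and the bound $N\ge aW(a)$ show that this derivative is at most
\[
-\frac18N\psi_{t_0}(V)-\frac7{16}N\eta+\frac18N\psi_{t_0}(V)<0 .
\]
This is a contradiction.
\end{proof}

\section{Proof of global existence}\label{sec:proofs}

We return to general kernels and data. Let $\zeta_n$ be a sequence of nonnegative smooth mollifiers with compact support. Let $\rho^n$ be the solution from Lemma~\ref{lem:smooth} for the kernel $k*\zeta_n$ and the datum $\rho_0*\zeta_n$. Condition \eqref{eq:jG} holds for $k*\zeta_n$ with the same function $G$, because it is invariant under translations of $k$. We begin with the local theory, which is standard.

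\begin{proposition}\label{prop:local}
Assume \eqref{K}. Every datum has a unique maximal solution on an interval $[0,T^*)$. If $T^*<\infty$, then $\|\rho_t\|_\infty\to\infty$ as $t\to T^*$. If $B$ is a bounded function on $[0,T]$ and $\|\rho^n_t\|_\infty\le B(t)$ for all $n$ and $t\le T$, then $T^*>T$ and $\|\rho_t\|_\infty\le B(t)$ for $t\le T$.
\end{proposition}

\begin{proof}
For nonnegative $\rho$ of mass $M$, condition \eqref{K} implies
\begin{gather}
\|k*\rho\|_\infty+\|\nabla(k*\rho)\|_\infty\le C(M+\|\rho\|_\infty),\label{eq:lip}\\
\int|k(x-y)-k(x-y')|\,\rho(x)\dd x\le C(M+\|\rho\|_\infty)\,|y-y'|.\label{eq:transl}
\end{gather}

Suppose that $\|\rho^n_t\|_\infty\le B(t)$ on $[0,T]$. By \eqref{eq:lip}, the fields $u^n$ are bounded and Lipschitz in $x$, uniformly in $n$. By \eqref{eq:sde}, the measures $\rho^n_t\dd x$ are tight. For $f\in C_b^2$ the functions $t\mapsto\int f\rho^n_t$ are uniformly Lipschitz. So along a subsequence, and for every $t\le T$, the functions $\rho^n_t$ converge to some $\rho_t$ both narrowly and weakly-$*$ in $L^\infty$. By \eqref{K}, $u^n_t\to k*\rho_t$ pointwise, and hence locally uniformly. Therefore $\rho$ is a solution on $[0,T]$, and $\|\rho_t\|_\infty\le B(t)$. By \eqref{eq:liouville} and \eqref{eq:lip}, such a bound $B$ always exists on a time interval whose length depends only on $k$, $M$ and an upper bound for $\|\rho_0\|_\infty$. It remains to prove uniqueness. All other assertions then follow by restarting the solution.

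Let $\rho$ be a solution. Its field $u$ is bounded and Lipschitz in $x$. We claim that $\rho_t/M$ is the density of the solution $X_t$ to \eqref{eq:sde}. Let $u^\varepsilon$ be a mollification of $u$, and let $\Phi^\varepsilon_{s,t}$ be the corresponding flow of \eqref{eq:sde}. For $f\in C_c^\infty$ we use the test function $f_s=\E f(\Phi^\varepsilon_{s,t}(\cdot))$. It solves the backward equation with the field $u^\varepsilon$, and its gradient is bounded uniformly in $\varepsilon$. Hence $|\int f\rho_t-\int f_0\rho_0|\le C\|u-u^\varepsilon\|_\infty$, and the claim follows as $\varepsilon\to0$.

Let $\rho'$ be a second solution, and define $X'$ with the same $X_0$ and $Z$. By \eqref{eq:transl},
\[
\E|u_s-u'_s|(X'_s)\le\E\int|k(x-X_s)-k(x-X_s')|\,\rho'_s(x)\dd x\le C\,\E|X_s-X_s'|.
\]
Together with \eqref{eq:lip} this gives $\E|X_t-X'_t|\le C\int_0^t\E|X_s-X'_s|\dd s$. Hence $X=X'$.
\end{proof}

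\begin{proof}[Proof of Theorem~\ref{theo:general}]
Numbers $a$ and $b$ as in \eqref{eq:ab} exist by \eqref{eq:criterion}. Let $\psi=\psi_{a,b}$. By \eqref{eq:ab} and \eqref{eq:psi-bounds},
\[
\rho^n_0(E)\le\min\{M,\|\rho_0\|_\infty|E|\}\le\psi(|E|)
\]
for every set $E$. Proposition~\ref{prop:propagation} gives $[\rho^n_t]_\psi=0$ for all $t$. So $\|\rho^n_t\|_\infty\le2M/W(b)$ by \eqref{eq:psi-bounds}. Now we apply Proposition~\ref{prop:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
In polar coordinates, the integral in Theorem~\ref{theo:blowup} is comparable to the one in \eqref{eq:test}. So the second assertion follows from Theorem~\ref{theo:blowup}, which is proved in Section~\ref{sec:blowup}. Let us assume \eqref{eq:test}.

By \eqref{R}, the functions $r^{d-1}\kappa(r)$ and $r/\kappa(r)$ are nondecreasing on $(0,1]$. The measure $\dv k$ is nonnegative on $B_1$. For $r\le1$ it gives the mass $d|B_1|r^{d-1}\kappa(r)$ to the ball $B_r$, and outside $B_r$ it has a density which is at most $C\kappa(r)/r$. So \eqref{eq:jG} holds with
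\[
G(|B_r|)=Cr^{d-1}\kappa(r)\quad(r\le1),\qquad G(|B_r|)=C\kappa(1)r^d\quad(r>1),
\]
and with $j(h)=\Lambda_1|h|^{-d}\vp(|h|)^{-1}\one_{B_1}(h)$. Up to a null set, $\{j>\lambda\}$ is a centered ball of some radius $r\le1$. Therefore
\[
\frac{W(\lambda)^2}{G(W(\lambda))}=c\,|B_r|\,\frac{r}{\kappa(r)}\ge c\int_{\{j>\lambda\}}\frac{|h|}{\kappa(|h|)}\dd h .
\]
The integral of the right-hand side over $\lambda\in(0,\infty)$ equals $c\int|h|\kappa(|h|)^{-1}j(h)\dd h$, which is infinite by \eqref{eq:test}. The interval $(0,1)$ contributes a finite amount. Thus \eqref{eq:criterion} holds and Theorem~\ref{theo:general} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:fair} (i)]
If $\alpha<d$, then $\dv k\le d|x|^{-\alpha}$. If $\alpha=d=1$, then $\dv k=2\delta_0$. In both cases we can take $G(V)=CV^{1-\alpha/d}$. Let $j$ be the density of $\nu$. Then $W(\lambda)=c_1\lambda^{-d/(d+\alpha)}$, and \eqref{eq:criterion} holds. We write $\ell=W(a)$ and substitute $v=W(s)$ in \eqref{eq:psi}. This gives
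\[
aW(a)=c_2\ell^{-\alpha/d},\qquad\psi_{a,b}(V)=c_3\int_{W(b)}^{\ell}\min\Big\{\frac Vv,\frac12\Big\}\frac{\mathrm{d}v}{v},
\]
where $c_1,c_2,c_3$ depend only on $d$ and $\alpha$. The second condition in \eqref{eq:ab} becomes $W(b)=\ell e^{-2M/c_3}$. Hence $\psi_{a,b}(V)=\Psi(V/\ell)$ with a concave function $\Psi\in C^1(0,\infty)$ which does not depend on $\ell$.

We let $\ell$ depend on time according to
\[
\ell(t)^{\alpha/d}=\Big(\frac{2M}{\|\rho_0\|_\infty}\Big)^{\alpha/d}+\frac{\alpha c_2}{8d}\,t .
\]
Then $\ell'/\ell=\frac18aW(a)$. Since $v\Psi'(v)\le\Psi(v)$, we have $\partial_t\psi_t\ge-(\ell'/\ell)\psi_t$, which is \eqref{eq:slow}. As before, $[\rho^n_0]_{\psi_0}=0$. Propositions~\ref{prop:propagation} and~\ref{prop:local} together with \eqref{eq:psi-bounds} yield
\[
\|\rho_t\|_\infty\le\frac{2M}{\ell(t)}\,e^{2M/c_3},
\]
and the assertion follows.
\end{proof}

\section{Blow-up}\label{sec:blowup}

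Here we prove Theorem~\ref{theo:blowup} and the second part of Theorem~\ref{theo:fair}. We assume \eqref{R}, and $\nu$ is an arbitrary L\'evy measure. Constants depend only on $d$, on $\kappa|_{(0,1]}$, and on a Lipschitz bound for $k$ outside $B_{1/4}$. On $(0,1]$ the function $r\kappa(r)$ is nondecreasing, and the function $K(r)=r/\kappa(r)$ satisfies
\begin{equation}\label{eq:K}
K(\varepsilon r)\le\varepsilon^{\beta_1}K(r)\qquad(0<\varepsilon\le1).
\end{equation}

Let $0<\delta\le R\le1/8$. We set
\[
\theta(r)=\frac{\min\{1,\,2-r/R\}}{(r\vee\delta)\,\kappa(r\vee\delta)}\quad(r\le2R),\qquad\theta(r)=0\quad(r>2R),
\]
and
\[
w(z)=w_{\delta,R}(z)=\int_0^{|z|}r\,\theta(r)\dd r .
\]
The function $\theta$ is Lipschitz and nonincreasing. On $(0,1]$ it satisfies
\begin{equation}\label{eq:theta}
\theta(r)\le\frac1{r\kappa(r)},\qquad|\theta'(r)|\le\frac4{r^2\kappa(r)},
\end{equation}
with equality in the first bound on $[\delta,R]$. Thus $w\in C^{1,1}$, $\nabla w(z)=\theta(|z|)z$, and $w$ is constant outside $B_{2R}$. From \eqref{eq:K} and the monotonicity of $\theta$ we obtain
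\begin{equation}\label{eq:w}
w(z)\le\frac{K(|z|\wedge2R)}{\beta_1}\quad\text{for all }z,\qquad w(z)\ge\frac{K(R)}2\quad\text{for }|z|\ge R .
\end{equation}
Moreover $w(z)=f(|z|^2)$, where $f$ is concave and $f(0)=0$. By concavity and subadditivity, $w(z+h)+w(z-h)\le2f(|z|^2+|h|^2)\le2w(z)+2w(h)$. Hence
\begin{equation}\label{eq:Lw}
(\cL+\cL^*)w(z)=\int\big(w(z+h)+w(z-h)-2w(z)\big)\,\nu(\mathrm{d}h)\le2\int w\dd\nu .
\end{equation}

For nonzero vectors with $\xi_1+\xi_2+\xi_3=0$ we define
\[
S(\xi_1,\xi_2,\xi_3)=\sum_i\nabla w(\xi_i)\cdot k(\xi_i)-\Big(\sum_i\nabla w(\xi_i)\Big)\cdot\Big(\sum_ik(\xi_i)\Big).
\]

\begin{lemma}\label{lem:triangle}
If $|\xi_i|\in[\delta,R]$ for $i=1,2,3$, then $S\ge1$. In all cases $S\ge1-C_1$, with a constant $C_1\ge1$ which does not depend on $\delta$ and $R$.
\end{lemma}

\begin{proof}
Let $r_i=|\xi_i|$ and $\kappa_i=\kappa(r_i)$. We may assume $r_1\le r_2\le r_3$. Note that $r_3\le r_1+r_2$.

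We first suppose $r_3\le1$. Let $g$ be nonnegative and nonincreasing. As in \cite{FT23} we eliminate $\xi_3$ and obtain
\begin{equation}\label{eq:regroup}
\begin{split}
\Big|\sum_ig(r_i)\xi_i\Big|&\le\big(g(r_1)-g(r_3)\big)r_1+\big(g(r_2)-g(r_3)\big)r_2\\
&\le g(r_1)r_1+g(r_2)r_2-g(r_3)r_3 .
\end{split}
\end{equation}
Since $r\kappa(r)$ is nondecreasing and $\kappa(r)/r$ is nonincreasing, we have
\[
\kappa_2-\kappa_3\le\kappa_2\Big(1-\frac{r_2}{r_3}\Big)\le\kappa_2\frac{r_1}{r_2}\le\kappa_1 .
\]
The function $1/\kappa$ has the same two monotonicity properties. So also $\kappa_2^{-1}-\kappa_3^{-1}\le\kappa_1^{-1}$. The choice $g(r)=\kappa(r)/r$ in \eqref{eq:regroup} gives
\[
\Big|\sum_ik(\xi_i)\Big|\le\kappa_1+\kappa_2-\kappa_3\le2\kappa_1 .
\]
The choice $g=\theta$, together with \eqref{eq:theta}, gives
\[
\Big|\sum_i\nabla w(\xi_i)\Big|\le\frac1{\kappa_1}+\frac{4r_1}{r_2\kappa_2}\le\frac5{\kappa_1}.
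\]
The first sum in $S$ is nonnegative. Hence $S\ge-10$.

If all $r_i$ belong to $[\delta,R]$, then the first sum in $S$ equals $3$. By \eqref{eq:regroup}, the product of the other two sums is at most
\[
(\kappa_1+\kappa_2-\kappa_3)\Big(\frac1{\kappa_1}+\frac1{\kappa_2}-\frac1{\kappa_3}\Big)
=3+\frac{\kappa_2-\kappa_3}{\kappa_1}+\kappa_1\Big(\frac1{\kappa_2}-\frac1{\kappa_3}\Big)-\Big(\frac{\kappa_2}{\kappa_3}+\frac{\kappa_3}{\kappa_2}\Big).
\]
Each of the two middle terms is at most $1$, and at most one of them is positive. The last bracket is at least $2$. So the product is at most $2$, and $S\ge1$.

Finally, suppose $r_3>1$. Then $r_2>1/2$, so $\nabla w(\xi_2)=\nabla w(\xi_3)=0$. Since $k$ is odd,
\[
S=\nabla w(\xi_1)\cdot\big(k(\xi_2+\xi_1)-k(\xi_2)\big).
\]
This vanishes unless $r_1\le1/4$. In that case the segment from $\xi_2$ to $\xi_2+\xi_1$ stays outside $B_{1/4}$, and $|S|\le Cr_1/\kappa_1\le CK(1)$.
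\end{proof}

Both remaining assertions follow from one quantitative statement.

\begin{proposition}\label{prop:concentration}
There are constants $c_0,c_*\in(0,1)$ with the following property. Let $0<\delta\le R\le1/8$ satisfy
\begin{equation}\label{eq:small}
\int w_{\delta,R}\dd\nu\le\frac M{24}.
\end{equation}
Let $\rho_0$ have mass $M$ and be supported in a ball of radius $c_0R$. If the solution exists on $[0,t_*]$, where $t_*=K(R)/(2M)$, then
\[
\sup_{t\le t_*}\|\rho_t\|_\infty\ge c_*M\delta^{-d}.
\]
\end{proposition}

\begin{proof}
Let $I(t)=\iint w(x-y)\rho_t(x)\rho_t(y)\dd x\dd y\ge0$. This function is Lipschitz, and for almost every $t$,
\[
I'=\iint\Big((\cL+\cL^*)w(x-y)-\nabla w(x-y)\cdot\big(u(x)-u(y)\big)\Big)\rho(x)\rho(y)\dd x\dd y .
\]
Indeed, if $w$ is replaced by a function in $C_c^\infty$, this follows from the weak formulation for the functions $e^{i\xi\cdot x}$ and Fourier inversion. The general case follows by adding a constant and mollifying.

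We insert $u=k*\rho$ and average over the cyclic permutations of the three variables. Since $k$ is odd, the term which contains $u$ becomes
\[
-\frac13\iiint S(x-y,y-z,z-x)\,\rho(x)\rho(y)\rho(z)\dd x\dd y\dd z .
\]
Let $\ell=K(R)/2$. With respect to $\rho\otimes\rho$, the set $\{|x-y|<\delta\}$ has measure at most $M\|\rho\|_\infty|B_\delta|$. By \eqref{eq:w}, the set $\{|x-y|>R\}$ has measure at most $I/\ell$. So \eqref{eq:Lw}, \eqref{eq:small} and Lemma~\ref{lem:triangle} yield
\[
I'\le\frac{M^3}{12}-\frac{M^3}3+C_1M^2\|\rho_t\|_\infty|B_\delta|+\frac{C_1M}{\ell}\,I .
\]

Suppose that $\|\rho_t\|_\infty|B_\delta|\le M/(12C_1)$ for all $t\le t_*$. With $I_0=M^2\ell/(12C_1)$ we then have
\[
I'\le\frac{C_1M}{\ell}\,(I-2I_0).
\]
By \eqref{eq:K} and \eqref{eq:w}, $I(0)\le M^2\beta_1^{-1}(2c_0)^{\beta_1}K(R)$. We choose $c_0$ so small that this is at most $I_0$. Since $t_*=\ell/M$, Gronwall's inequality gives $I(t_*)\le(2-e^{C_1})I_0<0$. This is impossible, and the proposition follows.
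\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:blowup}]
By assumption, $K(|h|\wedge1)$ is integrable with respect to $\nu$. By \eqref{eq:K} and dominated convergence, $\int K(|h|\wedge2R)\,\nu(\mathrm{d}h)\to0$ as $R\to0$. In view of \eqref{eq:w}, we can fix $R$ such that \eqref{eq:small} holds for all $\delta\in(0,R]$. Let $\rho_0$ be supported in a ball of radius $c_0R$. If the solution existed on $[0,t_*]$, it would be bounded there. This contradicts Proposition~\ref{prop:concentration} for small $\delta$. Hence $T^*\le t_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:fair} (ii)]
Here $\kappa(r)=r^{1-\alpha}$ on $(0,1]$, and all constants in this section are independent of $r_0$. Let $R=1/8$. We have $w_{\delta,R}(h)\le C\min\{\delta^{\alpha-2}|h|^2,|h|^\alpha,1\}$, and therefore
\[
\int w_{\delta,R}\dd\nu\le C\Big(1+\ln\frac1\delta\Big).
\]
So there is $c'>0$ such that \eqref{eq:small} holds with $\delta=e^{-c'M}$ whenever $M$ is large. Let $\rho_0$ be the multiple of $\one_{B_{c_0R}}$ which has mass $M$. Then $\|\rho_0\|_\infty=CM$, and the solution is global by part (i). Proposition~\ref{prop:concentration} gives $\sup_t\|\rho_t\|_\infty\ge c_*Me^{c'dM}$. This proves the assertion with $c=c'd/2$, provided that $M_0$ is large enough.
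\end{proof}

\end{document}
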